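\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\dem}{\noindent{\em Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{\bf A short proof of the classification of Manin triples
for complex reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\def\a{\mathfrak{a}}\def\b{\mathfrak{b}}\def\f{\mathfrak{f}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\i{\mathfrak{i}}
\def\j{\mathfrak{j}}\def\l{\mathfrak{l}}\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}\def\p{\mathfrak{p}}\def\q{\mathfrak{q}}
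\def\s{\mathfrak{s}}\def\u{\mathfrak{u}}\def\v{\mathfrak{v}}
\def\z{\mathfrak{z}}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

We are given a complex reductive Lie algebra $\g$, with centre $\z$, and a
nondegenerate symmetric invariant $\C$-bilinear form $B$ on it. A subspace is
{\bf Lagrangian} if it is its own orthogonal. A {\bf Manin triple}
$(B,\i,\i')$ is a decomposition $\g=\i\oplus\i'$ into two Lagrangian complex
subalgebras. The connected, simply connected group $G$ with Lie algebra $\g$
acts on Manin triples, and P.~Delorme [De] classified the orbits. We give a
short proof of his theorem, which we first state, mostly in his notation.

Let $\C^+$ consist of the $\lambda\in\C$ with $\operatorname{Re}\lambda<0$, or
with $\operatorname{Re}\lambda=0$ and $\operatorname{Im}\lambda>0$, and put
$\C^-=-\C^+$. On a simple ideal $\g^{(k)}$ of $\g$, with Killing form $K_k$, we
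have $B=\lambda_kK_k$. Let $\g_\pm$ be the sum of the $\g^{(k)}$ with
$\lambda_k\in\C^\pm$. The decomposition $\g=\g_+\oplus\g_-\oplus\z$ is
orthogonal.

Fix opposite Borel subalgebras $\b_0,\b_0'$, put $\j_0=\b_0\cap\b_0'$, and let
$J_0$ be the analytic subgroup of $G$ with Lie algebra $\j_0$. Let
$\tilde R_\pm$ be the set of roots of $\j_0$ in $\g_\pm$. The {\bf positive}
roots are those of $\b_0\cap\g_+$ and those of $\b_0'\cap\g_-$. The set of
simple roots is $\Sigma=\Sigma_+\cup\Sigma_-$, with
$\Sigma_\pm\subset\tilde R_\pm$. The coroot of $\alpha$ is $H_\alpha$. A
{\bf Weyl system} $\W$ is a choice, for each $\alpha\in\Sigma$, of
$X_\alpha\in\g^\alpha$ and $Y_\alpha\in\g^{-\alpha}$ with
$[X_\alpha,Y_\alpha]=H_\alpha$. The group $J_0$ permutes the Weyl systems
transitively.

\begin{defi}
A {\bf generalized Belavin--Drinfeld datum} $\BD=(A,A',\i_\a,\i_{\a'})$ is a
quadruple with the following properties.

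1) $A:\Gamma_+\to\Gamma_-$ and $A':\Gamma'_+\to\Gamma'_-$ are bijections, where
$\Gamma_\pm,\Gamma'_\pm\subset\Sigma_\pm$. We have
$B(H_{A\alpha},H_{A\beta})=-B(H_\alpha,H_\beta)$ for $\alpha,\beta\in\Gamma_+$,
and likewise for $A'$.

2) The partially defined map $C=A^{-1}A'$ of $\Sigma_+$ has no periodic point.
Equivalently, every orbit eventually leaves its domain.

3) $\i_\a$ is a Lagrangian subspace of the common kernel $\a\subset\j_0$ of the
roots in $\Gamma=\Gamma_+\cup\Gamma_-$, and likewise for $\i_{\a'}$.

4) The space
$\f=\i_\a\oplus\operatorname{span}\{H_\alpha+H_{A\alpha}:\alpha\in\Gamma_+\}$
and its analogue $\f'$ satisfy $\f\cap\f'=0$.
\end{defi}

Given also $\W$, let $\m_\pm$ be generated by the $X_\alpha,Y_\alpha$ with
$\alpha\in\Gamma_\pm$. Let $\tau:\m_+\to\m_-$ be the isomorphism sending
$X_\alpha,Y_\alpha$ to $X_{A\alpha},Y_{A\alpha}$. Put $\m=\m_+\oplus\m_-$ and
$\l=\m\oplus\a$, and let $\n$ be the nilradical of the parabolic subalgebra
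$\p=\l+\b_0$. Set
\begin{equation}\label{model}
\i=\h\oplus\i_\a\oplus\n,\qquad \h=\{X+\tau X:X\in\m_+\}.
\end{equation}
The same construction with $A'$, $\i_{\a'}$ and $\b_0'$ gives $\i'$. We write
$\T_{\BD,\W}=(B,\i,\i')$.

A Lagrangian subalgebra $\i$ is {\bf under} a parabolic subalgebra $\p$ if its
nilpotent radical $[\i,\operatorname{rad}\i]$ is the nilradical of $\p$; this
determines $\p$. A Manin triple is {\bf standard} if $\i$ is under some
$\p\supset\b_0$ and $\i'$ is under some $\p'\supset\b_0'$. In that case write
$\p=\l\oplus\n$ and $\p'=\l'\oplus\n'$ with $\j_0\subset\l\cap\l'$. The
{\bf predecessor} of the triple is $(B,\i_1,\i_1')$ in $\g_1=\l\cap\l'$, where
$\i_1$ is the image of $\i\cap\l\cap\p'$ under $\p'\to\l'$, and $\i_1'$ is the
image of $\i'\cap\l'\cap\p$ under $\p\to\l$. A standard triple is
{\bf strongly standard} if two further conditions hold:
\begin{itemize}
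\item its successive predecessors $(B,\i_k,\i_k')$ are Manin triples in
$\g_k$, standard for $\b_0\cap\g_k$ and $\b_0'\cap\g_k$;
\item $\i\cap\j_0$ is a Cartan subalgebra of $\i$ contained in every $\i_k$,
and likewise for $\i'$.
\end{itemize}
(In [De] these Cartan subalgebras are required to be fundamental, which is
automatic for complex Lie algebras.)

\medskip\noindent{\bf Theorem} ([De], Proposition 8 and Th\'eor\`emes 4, 5).
{\em

(i) Each $\T_{\BD,\W}$ is a strongly standard Manin triple.

(ii) Fix $\W$. Any Manin triple is $G$-conjugate to $\T_{\BD,\W}$ for one and
only one $\BD$.

(iii) If the triple is strongly standard, the conjugating element lies in
$J_0$. Thus the strongly standard triples are the $\T_{\BD,\W}$, with $\BD$ and
$\W$ both varying.}

\medskip
The proof in [De] first describes all Lagrangian subalgebras, extending work of
E.~Karolinsky [K]. It then descends through the predecessors, using
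T.~Matsuki's results on orbits in flag varieties, and shows by a further
induction that $A$ and $A'$ preserve positivity. The later papers we know, for
instance [LY] and [PS], quote the theorem from [De]. The case where
$\g=\s\times\s$, with $\s$ simple and $\i$ the diagonal, is the theorem of
A.~Belavin and V.~Drinfeld [BD]. S.~Evens and J.-H.~Lu [EL] recover that case
from an inductive classification of orbits of Lagrangian subalgebras.

Our proof rests on one operator. Let $P$ be the projection onto $\i$ along
$\i'$, let $E$ be the projection onto $\g_+\oplus\z$ along $\g_-$, and put
$$F=1-(E-P)^2 .$$
Its generalized eigenspaces determine a canonical triangular decomposition of
$\g$. Since $F$ commutes with $P$, this decomposition splits $\i$ and $\i'$ at
the same time, and the datum can be read off on the simple root vectors. We
need neither the structure of general Lagrangian subalgebras nor any orbit
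theory, and (ii) is proved without descent.

The idea of obtaining Borel subalgebras from the generalized eigenspaces and the
Cayley transform of an $r$-matrix belongs to Belavin and Drinfeld ([BD]; see
also [ES], [KKPS]). In their case $F$ acts on each factor as the $r$-matrix, up
to transposition, and Steps 2 and 3 of Proposition~\ref{tri} adapt their
argument. That $(E-P)^2$ commutes with $E$ and $P$ is classical in operator
theory [Da]. The use of the half-planes $\C^\pm$ is Delorme's. What we have not
found elsewhere is the use of $F$ to treat an arbitrary Manin triple.

Apart from textbook structure theory [Bou] (Levi's theorem, conjugacy of Borel
and Cartan subalgebras, standard parabolic subalgebras, the isomorphism
theorem), everything is proved below. The results of [De] on real Manin triples
are not considered here.

\section{Lagrangian subalgebras}

Let $\u=\u_+\oplus\u_-$ be the sum of the positive root spaces and
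$\v=\v_+\oplus\v_-$ that of the negative ones, where
$\u_\pm,\v_\pm\subset\g_\pm$. Thus
$$\b_0=\j_0\oplus\u_+\oplus\v_-,\qquad \b_0'=\j_0\oplus\v_+\oplus\u_- .$$
The form $B$ puts $\g^\alpha$ in duality with $\g^{-\alpha}$. Hence the
orthogonal of a parabolic subalgebra is its nilradical, and $B$ is
nondegenerate on a Levi factor $\l$, on its centre and on $[\l,\l]$. On a simple
ideal of $\l$ contained in $\g^{(k)}$, the form $K_k$ is a positive multiple of
the Killing form, as one sees on a coroot. So the ideals $\l_\pm$ attached to
$(\l,B)$ are $[\l,\l]\cap\g_\pm$.

\begin{lem}\label{pos}
(i) An isotropic subalgebra of $\g_+\oplus\z$, or of $\g_-$, is solvable.

(ii) If $\f$ is a Lagrangian subspace of $\j_0$, restriction to $\f$ is
injective on $\tilde R_+\cup\{0\}$ and on $\tilde R_-\cup\{0\}$.
\end{lem}

\dem We treat the sign $+$. A combination of elements of $\C^+$ with
nonnegative coefficients vanishes only if all the coefficients do.

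(i) Otherwise the subalgebra contains an $\mathfrak{sl}_2$-triple $(H,X,Y)$,
which lies in $\g_+$. The components $H_k$ of $H$ are semisimple with integer
eigenvalues, so $K_k(H_k,H_k)>0$ unless $H_k=0$. Then
$0=B(H,H)=\sum\lambda_kK_k(H_k,H_k)$ forces $H=0$, which is absurd.

(ii) Suppose that a difference $\mu$ of two elements of $\tilde R_+\cup\{0\}$
vanishes on $\f$. Write $\mu=B(t,\cdot)$ with $t\in\j_0$. Then $t\in\f$, because
$\f$ is Lagrangian. Also $t=\sum\lambda_k^{-1}t_k$, where $t_k$ is a real
combination of coroots of $\g^{(k)}\subset\g_+$. So
$0=\overline{B(t,t)}=\sum\lambda_k|\lambda_k|^{-2}K_k(t_k,t_k)$, whence $t=0$.
\fin

Call $(A,\f)$ an {\bf admissible pair} if $A:\Gamma_+\to\Gamma_-$ is a bijection
between subsets of $\Sigma_+$ and $\Sigma_-$, and $\f$ is a Lagrangian subspace
of $\j_0$ containing all the $H_\alpha+H_{A\alpha}$. Condition 1) says that the
span of these vectors is isotropic, hence Lagrangian in $\j_0\cap\m$. Since
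$\j_0$ is the orthogonal sum of $\j_0\cap\m$ and $\a$, admissible pairs
correspond bijectively to pairs $(A,\i_\a)$ satisfying 1) and 3), with $\f$ as
in 4). We write $\i(A,\f)$ for the space (\ref{model}). {\em A root vector whose
index is undefined, such as $X_{A\alpha}$ for $\alpha\notin\Gamma_+$, is taken
to be $0$.}

\begin{lem}\label{mod}
The space $\i=\i(A,\f)$ is a Lagrangian subalgebra under $\p$, and
$\f=\i\cap\j_0$ is a Cartan subalgebra of it. We have
$\i=\gr(\sigma)\oplus\f\oplus\gr(\bar\sigma)$, where $\sigma:\u_+\to\u_-$ and
$\bar\sigma:\v_-\to\v_+$ are Lie algebra homomorphisms with
$\sigma X_\alpha=X_{A\alpha}$ and $\bar\sigma Y_\beta=Y_{A^{-1}\beta}$. In
particular $\i$ is generated by
\begin{equation}\label{gen}
\f,\qquad X_\alpha+X_{A\alpha}\ \ (\alpha\in\Sigma_+),\qquad
Y_\beta+Y_{A^{-1}\beta}\ \ (\beta\in\Sigma_-).
\end{equation}
\end{lem}

\dem Since $\beta(H_\alpha)=2B(H_\alpha,H_\beta)/B(H_\beta,H_\beta)$, the map
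$A$ preserves Cartan integers, so $\tau$ exists. The invariant form
$B(X,Y)+B(\tau X,\tau Y)$ on $\m_+$ vanishes on the coroots, hence is zero. Thus
$\h\oplus\i_\a$ is a Lagrangian subalgebra of $\l$. As $\n=\p^\perp$, its
preimage $\i$ in $\p$ is a Lagrangian subalgebra of $\g$.

Let $\sigma$ be the projection of $\u_+$ onto $\u_+\cap\m$ along $\u_+\cap\n$,
followed by $\tau$. Define $\bar\sigma$ on $\v_-$ in the same way with
$\tau^{-1}$. The decomposition of $\i$ is then (\ref{model}) rewritten.

By Lemma~\ref{pos}(ii) no root vanishes on $\f$. So $\f$ is a Cartan subalgebra
of $\i$, and $[\f,\n]=\n$. The radical of $\i$ is $\i_\a\oplus\n$, and therefore
$[\i,\operatorname{rad}\i]=\n$. \fin

\begin{lem}\label{conv}
Let $\i$ be a Lagrangian subalgebra which is the sum of its intersections with
$\u$, $\j_0$ and $\v$. Put $\f=\i\cap\j_0$, and assume that $\i\cap\u$ is the
graph of a linear map $\sigma:\u_+\to\u_-$. Then there are an admissible pair
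$(A,\f)$ and scalars $c_\alpha\neq0$ such that
$\sigma X_\alpha=c_\alpha X_{A\alpha}$ for all $\alpha\in\Sigma_+$. If all
$c_\alpha$ equal $1$, then $\i=\i(A,\f)$.
\end{lem}

\dem Since $\i=\i^\perp$, the space $\f$ is Lagrangian in $\j_0$, and
$\i\cap\v$ is the annihilator of $\i\cap\u$ in $\v$. This annihilator is the
graph of the map $\bar\sigma:\v_-\to\v_+$ given by
$B(\bar\sigma y,x)=-B(y,\sigma x)$. Both graphs are subalgebras normalized by
$\f$, so $\sigma$ and $\bar\sigma$ are homomorphisms commuting with
$\operatorname{ad}\f$. By Lemma~\ref{pos}(ii), they send each root space to zero
or onto a root space.

Let $\Gamma_+=\{\alpha\in\Sigma_+:\sigma X_\alpha\ne0\}$. For
$\alpha\in\Gamma_+$, define the root $A\alpha$ by
$\sigma\g^\alpha=\g^{A\alpha}$. Then $A\alpha=\alpha$ on $\f$, so $A$ is
injective. By transposition, $\bar\sigma\g^{-A\alpha}=\g^{-\alpha}$. Now
$\bar\sigma$ maps $[\v_-,\v_-]$ into $[\v_+,\v_+]$, which does not contain
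$\g^{-\alpha}$. Hence $A\alpha$ is simple.

Thus $\i$ contains $X_\alpha+c_\alpha X_{A\alpha}$ and $Y_\alpha+dY_{A\alpha}$
for some scalars $c_\alpha\neq0$ and $d$. Their bracket
$H_\alpha+c_\alpha d\,H_{A\alpha}$ lies in $\f$. Evaluating $\alpha$ and
$A\alpha$ on it gives $2=2c_\alpha d$. So $H_\alpha+H_{A\alpha}\in\f$, and
$(A,\f)$ is admissible.

If all $c_\alpha=1$, then $\sigma$ agrees on generators with the map of
Lemma~\ref{mod}. So $\i$ and $\i(A,\f)$ have the same intersections with $\u$
and $\j_0$, hence also with $\v$. \fin

Replacing $(B,\b_0)$ by $(-B,\b_0')$ exchanges the subscripts $+$ and $-$ and
leaves $\u$, $\v$, $\W$ unchanged. Lemmas~\ref{mod} and~\ref{conv} therefore
have mirror versions for $\i'$. In these, $\i'\cap\u$ is the graph of
$\sigma':\u_-\to\u_+$, and $\sigma'X_\beta=X_{A'^{-1}\beta}$ (up to a scalar
$c'_\beta\neq0$ in Lemma~\ref{conv}).

\section{Manin triples: the triangular decomposition}

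The next lemma is classical ([G], [BM]). We recall a standard proof.

\begin{lem}\label{fix}
A finite-dimensional complex Lie algebra which has an automorphism $\theta$ with
$1-\theta$ invertible is solvable.
\end{lem}

\dem Otherwise, dividing by the radical, we may suppose the algebra semisimple
and nonzero. Let $S$ be its adjoint group. The map
$g\mapsto g\theta g^{-1}\theta^{-1}$ of $S$ has differential $1-\theta$ at the
identity. So the $S$-conjugates of $\theta$ fill an open subset of the connected
manifold $S\theta$. The holomorphic function $\det(1-\varphi)$ is therefore a
nonzero constant on $S\theta$. But some $\varphi\in S\theta$ stabilizes a Borel
subalgebra and a Cartan subalgebra of it. This $\varphi$ permutes the simple
coroots and fixes their sum, a contradiction. \fin

Let $(B,\i,\i')$ be a Manin triple, with $P$, $E$, $F$ as in the introduction.
Put $P'=1-P$ and $E'=1-E$. Expanding the square gives
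\begin{equation}\label{F}
F=EPE+E'P'E'=PEP+P'E'P' .
\end{equation}
So $F$ commutes with $E$ and $P$. The adjoints for $B$ are $E^*=E$ and $P^*=P'$,
whence $F^*=1-F$. Exchanging $\i$ and $\i'$ also replaces $F$ by $1-F$. Let $V_1$
and $V_0$ be the generalized eigenspaces of $F$ for the eigenvalues $1$ and $0$.
They are stable under $E$ and $P$.

\begin{prop}\label{tri}
There is a unique Borel subalgebra $\q$ with $\q^\perp\subset V_1$, and a unique
Borel subalgebra $\q'$ with $\q'^\perp\subset V_0$. They are opposite, and $P$
preserves each summand of $\g=\q^\perp\oplus(\q\cap\q')\oplus\q'^\perp$.
\end{prop}

\dem {\em Step 1: two identities.} Consider the alternating form
$\omega(x,y,z)=B([x,y],z)$. We claim that
\begin{equation}\label{YB}
\begin{aligned}
B(Fx,Fy)&=B\big((F-1)x,(F-1)y\big),\\
\omega(Fx,Fy,Fz)&=\omega\big((F-1)x,(F-1)y,(F-1)z\big).
\end{aligned}
\end{equation}
The first identity follows from $F^*=1-F$. For the second, note that $\omega$ is
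the direct sum of its restrictions to the $F$-stable ideals $E\g$ and $E'\g$. So
we may take $x,y,z$ in one of them, say $E\g$; for the other, exchange primed and
unprimed letters. Then
$$Px=Fx+E'Px,\qquad -P'x=(F-1)x+E'Px,$$
and likewise for $y$ and $z$. As $\omega$ vanishes on $\i$ and on $\i'$, both
sides of the identity equal $-\omega(E'Px,E'Py,E'Pz)$.

\smallskip
{\em Step 2: $\s=V_1^\perp$ is a solvable subalgebra.} Since $F^*=1-F$, the space
$\s$ is the sum of the generalized eigenspaces of $F$ for the nonzero
eigenvalues. It contains $V_1$, and $\theta=1-F^{-1}$ is defined on it. By
(\ref{YB}), $\theta$ preserves $B$ and $\omega$ on $\s$. As $\theta$ is
nilpotent on $V_1$, iteration gives $\omega(V_1,\s,\s)=0$. This means that
$$[\s,\s]\subset V_1^\perp=\s,\qquad [V_1,\s]\subset\s^\perp=V_1 .$$
On the Lie algebra $\s/V_1$ the form $B$ is nondegenerate. So $\theta$, which
preserves $B$ and $\omega$, induces an automorphism of $\s/V_1$. Since
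$1-\theta=F^{-1}$ is invertible, $\s/V_1$ is solvable by Lemma~\ref{fix}. The
isotropic subalgebra $V_1=EV_1\oplus E'V_1$ is solvable by Lemma~\ref{pos}(i).
Hence $\s$ is solvable.

\smallskip
{\em Step 3: existence and uniqueness of $\q$.} A Borel subalgebra
$\q\supset\s$ satisfies $\q^\perp\subset V_1$. For any Borel subalgebra with the
latter property we have $[\q,\q]=\q^\perp\subset V_1\subset\s\subset\q$, so $\q$
normalizes $V_1$. If the normalizer were a larger parabolic subalgebra, it would
contain a root vector $y$ opposite to a simple root vector $x\in\q^\perp$. Then
$V_1$ would contain $[y,[y,x]]$, a nonzero multiple of $y$, contrary to
$V_1\subset\q$. Thus $\q$ is the normalizer of $V_1$.

\smallskip
{\em Step 4: $P$ preserves $\q$.} For $x\in\q$, define $\delta:V_1\to\g/V_1$ by
$$\delta y=[Px,y]\bmod V_1=-[P'x,y]\bmod V_1 .$$
The first expression shows that $\delta$ sends $V_1\cap\i$ into the image of
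$\i$. The second shows that it sends $V_1\cap\i'$ into the image of $\i'$. So
$\delta$ commutes with $P$. It also commutes with $E$, hence with $F$. But $F-1$
is nilpotent on $V_1$ and invertible on $\g/V_1$. Therefore $\delta=0$, that is,
$Px\in\q$.

\smallskip
Exchanging $\i$ and $\i'$ gives the same results for $\q'$. As $V_1\cap V_0=0$,
we have $\q+\q'=\g$, so $\q$ and $\q'$ are opposite. Finally, $\q^\perp$ and
$\q'^\perp$ are stable under $P^*=1-P$. \fin

Call a Manin triple {\bf adapted} if $\u\subset V_1$ and $\v\subset V_0$, that
is, if $\q=\j_0\oplus\u$ and $\q'=\j_0\oplus\v$. The group $G$ commutes with
$E$, so $(\q,\q')$ depends equivariantly on the triple. Moreover $G$ is
transitive on pairs of opposite Borel subalgebras, and the stabilizer of the pair
above is $J_0$. This gives:

\begin{cor}\label{ad}
Every Manin triple is conjugate to an adapted one. An element of $G$ which
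carries an adapted triple to an adapted triple lies in $J_0$.
\end{cor}

\section{Classification of complex Manin triples}

Suppose that, in a Manin triple, $\i$ contains the graph of
$\sigma:\u_+\to\u_-$ and $\i'$ contains the graph of $\sigma':\u_-\to\u_+$. For
$x\in\u_+$, the decomposition of $x-\sigma'\sigma x$ along $\i\oplus\i'$ is
$(x+\sigma x)-(\sigma x+\sigma'\sigma x)$. By (\ref{F}), and by symmetry,
\begin{equation}\label{inv}
F(1-\sigma'\sigma)=1\ \text{ on }\u_+,\qquad
F(1-\sigma\sigma')=1\ \text{ on }\u_- .
\end{equation}

\begin{prop}\label{class}
The adapted Manin triples are exactly the $\T_{\BD,\W}$.
\end{prop}

\dem Start from $\BD$ and $\W$, and take $\sigma,\sigma'$ from Lemma~\ref{mod}
and its mirror. Then $\sigma'\sigma X_\alpha=X_{C^{-1}\alpha}$. By condition 2),
some power of the homomorphism $\sigma'\sigma$ kills the generators of $\u_+$.
So $\sigma'\sigma$ and $\sigma\sigma'$ are nilpotent. The graphs $\i\cap\u$ and
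$\i'\cap\u$ therefore meet in $0$, and are complementary in $\u$. Their
annihilators $\i\cap\v$ and $\i'\cap\v$ are then complementary in $\v$. By 4),
$\f$ and $\f'$ are complementary in $\j_0$. So $\T_{\BD,\W}$ is a Manin triple,
and $F$ preserves $\u$ and $\v$. By (\ref{inv}), $F$ is unipotent on $\u$. Its
adjoint $1-F$ is then unipotent on $\v$, and the triple is adapted.

Conversely, take an adapted triple. By Proposition~\ref{tri}, each of $\i$ and
$\i'$ is the sum of its intersections with $\u$, $\j_0$ and $\v$. By (\ref{F}),
both composites of the maps
$$E:\i\cap\u\to\u_+,\qquad P:\u_+\to\i\cap\u$$
are restrictions of $F$, which is invertible on $\u$. So the first map is
bijective, and $\i\cap\u$ is the graph of a map $\sigma:\u_+\to\u_-$. In the
same way, $\i'\cap\u$ is the graph of a map $\sigma':\u_-\to\u_+$. Choose any
Weyl system. Lemma~\ref{conv} and its mirror give admissible pairs $(A,\f)$ and
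$(A',\f')$, with $\f\cap\f'=0$, and scalars $c_\alpha,c'_\beta$.

By (\ref{inv}), $1-\sigma'\sigma$ is unipotent, so $\sigma'\sigma$ is nilpotent.
It sends $X_\alpha$ to a nonzero multiple of $X_{C^{-1}\alpha}$ whenever
$C^{-1}\alpha$ is defined. Hence $C$ has no periodic point, and we have a datum
$\BD$.

Form a graph on $\Sigma$, with an edge from $\alpha$ to $A\alpha$ for each
$\alpha\in\Gamma_+$, and an edge from $\alpha$ to $A'\alpha$ for each
$\alpha\in\Gamma'_+$. Each vertex lies on at most one edge of each kind. So a
cycle, or a double edge, would give a periodic point of $C$, and the graph is a
disjoint union of paths. Rescaling the $X_\alpha$ one after another along each
path, and the $Y_\alpha$ inversely, we make all the $c_\alpha$ and $c'_\beta$
equal to $1$. For the resulting Weyl system $\W$, the triple is $\T_{\BD,\W}$ by
Lemma~\ref{conv}. \fin

\noindent{\em Proof of part (ii) of the Theorem.} We have
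$t\,\T_{\BD,\W}=\T_{\BD,t\W}$ for $t\in J_0$. So existence follows from
Corollary~\ref{ad} and Proposition~\ref{class}. By the same two results, two
conjugate triples of this form are conjugate under $J_0$. Now $\BD$ is determined
by $\i\cap\j_0$, by $\i'\cap\j_0$, and by the images of the simple root spaces
under $\sigma$ and $\sigma'$. None of these is changed by $J_0$. \fin

\section{Strongly standard triples}

It remains to compare our normal form with that of [De]. By Lemma~\ref{mod},
$\T_{\BD,\W}$ is standard. The simple roots of $\g_1=\l\cap\l'$ form the set
$\Sigma_1=\Gamma\cap\Gamma'$. Let $\W_1$ be the corresponding part of $\W$. Let
$A_1$ be the restriction of $A$ to $\{\alpha\in\Sigma_1:A\alpha\in\Sigma_1\}$,
and define $A_1'$ likewise. The pairs $(A_1,\f)$ and $(A_1',\f')$ are admissible
for $\g_1$. They inherit conditions 2) and 4), so they define a datum $\BD_1$.

\begin{prop}\label{pred}
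The predecessor of $\T_{\BD,\W}$ is $\T_{\BD_1,\W_1}$. Moreover $\g_1\ne\g$
unless $\g=\j_0$.
\end{prop}

\dem The projection $\p'\to\l'$ preserves the bracket and $B$, and maps
$\l\cap\p'$ into $\g_1$. So $\i_1$ is an isotropic subalgebra of $\g_1$, and it
contains $\f$.

Let $\alpha\in\Sigma_1\cap\Sigma_+$ and $\beta\in\Sigma_1\cap\Sigma_-$. The
vectors $X_\alpha+X_{A\alpha}$ and $Y_\beta+Y_{A^{-1}\beta}$ lie in $\h$. They
also lie in $\p'$, because their first terms are in $\l'$ and their second terms
are in $\u_-\oplus\v_+\subset\b_0'$. Their projections to $\l'$ are
$X_\alpha+X_{A_1\alpha}$ and $Y_\beta+Y_{A_1^{-1}\beta}$. By (\ref{gen}), $\i_1$
contains the Lagrangian subalgebra $\i(A_1,\f)$ of $\g_1$, so the two are equal.
The mirror argument applies to $\i_1'$.

If $\g_1=\g$, then $\Gamma=\Gamma'=\Sigma$, and $C$ is a permutation of
$\Sigma_+$. By 2), $\Sigma_+$ is empty, and so is $\Sigma_-=A\Sigma_+$. \fin

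\noindent{\em Proof of part (i) of the Theorem.} By
Propositions~\ref{class} and~\ref{pred}, $\T_{\BD,\W}$ and all its successive
predecessors are Manin triples of the same form, with the same $\f$ and $\f'$.
By Lemma~\ref{mod} they are standard, and $\f,\f'$ are Cartan subalgebras of
$\i,\i'$. \fin

\noindent{\em Proof of part (iii) of the Theorem.} Let
$(B,\i,\i')=g\,\T_{\BD,\W}$ be strongly standard, with $g\in G$. It suffices to
show that $g\j_0=\j_0$ and $g\b_0=\b_0$.

Put $\f_0=\i\cap\j_0$ and $\f_0'=\i'\cap\j_0$. These are Cartan subalgebras of
$\i$ and $\i'$, and they act semisimply. Hence
$$\g=(\f_0\oplus\f_0')\oplus\big([\f_0,\i]\oplus[\f_0',\i']\big).$$
The first summand lies in $\j_0$ and the second in $\j_0^\perp$, so both
inclusions are equalities. In particular $\j_0^\perp\subset[\i,\i]+[\i',\i']$.

Choose $\rho\in\j_0$ with $\alpha(\rho)=1$ for all $\alpha\in\Sigma$. The
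generators (\ref{gen}) and their mirrors are eigenvectors of
$\operatorname{ad}\rho$, so $g\rho$ normalizes $\i$ and $\i'$. For $x,y$ both in
$\i$, or both in $\i'$, we get $B(g\rho,[x,y])=B([g\rho,x],y)=0$. Thus
$g\rho\in\j_0$. As $\rho$ is regular, $g\j_0=\j_0$.

By (i), the triple is now strongly standard for $(\j_0,g\b_0)$ as well as for
$(\j_0,\b_0)$. Let $\p_k=\l_k\oplus\n_k$ and $\p_k'=\l_k'\oplus\n_k'$ be the
parabolic subalgebras of $\g_k$ attached to its $k$-th predecessor, starting
with $\g_0=\g$. They depend only on the triple and on $\j_0$, and
$$\n_k\subset\b_0\cap g\b_0,\qquad \n_k'\subset\b_0'\cap g\b_0' .$$
By Proposition~\ref{pred}, $\g_k=\j_0$ for large $k$. So for each root $\gamma$
there is a $k$ such that $\gamma$ occurs in $\g_k$ but not in $\l_k\cap\l_k'$.
Then $\gamma$ or $-\gamma$ occurs in $\n_k$ or in $\n_k'$. Hence $\gamma$ is a
root of $\b_0$ if and only if it is a root of $g\b_0$. Therefore $g\b_0=\b_0$,
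and $g\in J_0$. \fin

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[BD] BELAVIN A., DRINFELD V., {\em Triangle equations and simple Lie algebras},
Soviet Sci. Rev. Sect. C, Math. Phys. Rev., 4 (1984), 93--165.

[BM] BOREL A., MOSTOW G., {\em On semi-simple automorphisms of Lie algebras},
Ann. of Math., 61 (1955), 389--405.

[Bou] BOURBAKI N., {\em Groupes et alg\`ebres de Lie}, Chapitres I, VII, VIII,
Hermann, Paris.

[Da] DAVIS C., {\em Separation of two linear subspaces}, Acta Sci. Math.
(Szeged), 19 (1958), 172--187.

[De] DELORME P., {\em Classification des triples de Manin pour les alg\`ebres de
Lie r\'eductives complexes}, with an appendix by G.~Macey, J. Algebra, 246
(2001), 97--174. Our references and comparisons are to the preprint of March
2000, arXiv:math/0003123.

[EL] EVENS S., LU J.-H., {\em On the variety of Lagrangian subalgebras, II},
arXiv:math/0409236.

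[ES] ETINGOF P., SCHIFFMANN O., {\em Lectures on quantum groups}, International
Press, 1998.

[G] GANTMACHER F., {\em Canonical representation of automorphisms of a complex
semi-simple Lie group}, Mat. Sbornik, 47 (1939).

[K] KAROLINSKY E., {\em A classification of Poisson homogeneous spaces of complex
reductive Poisson--Lie groups}, arXiv:math/9901073.

[KKPS] KADETS B., KAROLINSKY E., POP I., STOLIN A., {\em Classification of
quantum groups and Belavin--Drinfeld cohomologies}, arXiv:1303.4046.

[LY] LU J.-H., YAKIMOV M., {\em Group orbits and regular partitions of Poisson
manifolds}, arXiv:math/0609732.

[PS] POP I., STOLIN A., {\em Classification of quasi-trigonometric solutions of
the classical Yang--Baxter equation}, arXiv:0806.2053.

\end{document}
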